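\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\G{\mathbb{G}}
\renewcommand\H{\mathbb{H}}
\newcommand\K{\mathbb{K}}
\newcommand\Hil{\mathcal{H}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\nn{\mathfrak{n}}
\newcommand\C{\mathrm{C}}
\newcommand\B{\mathrm{B}}
\newcommand\lone{\mathrm{L}^1}
\newcommand\linfty{\mathrm{L}^\infty}
\newcommand\id{\mathrm{id}}
\newcommand\cop{\Gamma}
\newcommand\dual[1]{\widehat{#1}}
\newcommand\vt{\mathbin{\overline\otimes}}
\newcommand\sub{\subseteq}
\DeclareMathOperator\Mult{Mult}

\begin{document}

\title[Invariant subalgebras and quantum subgroups]
{Invariant subalgebras and quantum subgroups\\
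of arbitrary locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every locally compact quantum group $\G$, the non-zero, symmetric, left
invariant C*-subalgebras of $\C_0(\G)$ are exactly the algebras $\C_0(\G/\H)$
with $\H$ a compact quantum subgroup. Neither co-amenability nor a conditional
expectation is assumed. The main step is to prove that a von Neumann subalgebra
$D$ of $\linfty(\G)$ with $\cop(D)\sub D\vt D$ is automatically preserved by the
scaling group and the unitary antipode. Consequently, every normal co-ideal is
the quotient by a closed quantum subgroup. We also classify the left invariant
C*-subalgebras preserved by the scaling group, and the two-sided invariant
C*-subalgebras.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Lau and Losert \cite{LL} says that a non-zero C*-subalgebra of
$\C_0(G)$, where $G$ is a locally compact group, is invariant under left
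translations precisely when it equals $\C_0(G/H)$ for a compact subgroup $H$.
Its measurable counterpart is due to Takesaki and Tatsuuma \cite{TT}: closed
subgroups of $G$ correspond to left invariant von Neumann subalgebras of
$\linfty(G)$, and also to invariant von Neumann subalgebras of the group von
Neumann algebra. The hypotheses of these theorems involve nothing but
invariance. The versions known for general quantum groups require more.

Salmi \cite{Sal} proved that the compact quantum subgroups of a co-amenable
quantum group $\G$ correspond to the non-zero, symmetric, left invariant
C*-subalgebras of $\C_0(\G)$ that admit an equivariant conditional expectation.
Symmetry is automatic for groups and is necessary in general, but he pointed
out that the assumption on the expectation might be improved. Co-amenability
was later removed by Kasprzak and Khosravi \cite{KK} and by Salmi and Skalski
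\cite{SS}. The expectation remained a hypothesis; in the von Neumann algebraic
version of \cite{KK} its place is taken by integrability together with
invariance under the scaling group. For compact $\G$, the correspondence goes
back to Tomatsu \cite{Tom}, and Neshveyev and Yamashita \cite{NY} dispensed
with the expectation by categorical methods.

We prove the correspondence with no additional hypothesis. For every locally
compact quantum group $\G$, the map $\H\mapsto\C_0(\G/\H)$ is a bijection from
the compact quantum subgroups onto the non-zero, symmetric, left invariant
C*-subalgebras of $\C_0(\G)$ (Theorem~\ref{thm:main}).

The main obstacle is invariance under the scaling group, and we overcome it in
a setting where nothing is compact. Baaj and Vaes \cite{BV} showed that a von
Neumann subalgebra $D\sub\linfty(\G)$ with $\cop(D)\sub D\vt D$ is a locally
compact quantum group, provided that it is preserved by the scaling group and
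the unitary antipode. These conditions have since been part of the standard
description of closed quantum subgroups; see \cite{KKS} or, recently,
\cite[Remark~1.2]{GHN}. We show that both always hold (Theorem~\ref{thm:BV}).
This gives the Takesaki--Tatsuuma theorem for all locally compact quantum
groups (Theorem~\ref{thm:TT}). The proof lets a modular group act on a relative
commutant in a crossed product, an idea suggested by the work of Enock and
Timmermann \cite{ET}. That group is then identified by comparing analytic
generators, a technique of Haagerup \cite{Haa}.

The second step does not use symmetry. We show that a non-zero, left invariant
C*-subalgebra preserved by the scaling group always comes from an idempotent
state (Theorem~\ref{thm:idem}). This removes the expectation from the main
correspondence of \cite{SS}, at the price of a condition that is vacuous for
Kac algebras. Together the two steps also show that the non-zero, two-sided
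invariant C*-subalgebras of $\C_0(\G)$ correspond to the open quantum subgroups
of $\dual\G$, which extends the dual Lau--Losert theorem of \cite{Sal} from
amenable groups to all quantum groups. We do not classify the remaining left
invariant C*-subalgebras. An example in the last section shows that they need
not even be integrable.

\section{Preliminaries}

Throughout, $\G$ is a locally compact quantum group in the sense of Kustermans
and Vaes \cite{KV,KVvN}. We put $M=\linfty(\G)$, and write $\cop$ for the
co-multiplication, $\phi$ and $\psi$ for the left and right Haar weights, $R$
for the unitary antipode and $\tau$ for the scaling group. The algebra $M$ acts
on the GNS space $\Hil$ of $\phi$, with modular operator $\nabla$ and modular
conjugation $J$. The compact operators are denoted by $\B_0(\Hil)$. Objects
belonging to the dual $\dual\G$ carry a hat. Thus the left multiplicative
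unitary $W\in M\vt\dual M$ satisfies $\cop(x)=W^*(1\otimes x)W$, we have
$\dual W=\Sigma W^*\Sigma$ where $\Sigma$ is the flip, and $\dual\Lambda$ and
$\dual\sigma$ are the GNS map and the modular group of $\dual\phi$.

The following formulas and their duals are in \cite{KV,KVvN}:
\begin{gather}
R(x)=\dual Jx^*\dual J,\qquad \tau_t(x)=\dual\nabla^{it}x\dual\nabla^{-it},
\qquad \sigma^\psi_t=R\sigma^\phi_{-t}R,\label{eq:R}\\
\cop\tau_t=(\tau_t\otimes\tau_t)\cop=(\sigma^\phi_t\otimes\sigma^\psi_{-t})\cop,
\label{eq:tau}\\
(\dual J\otimes J)W(\dual J\otimes J)=W^*,\qquad M\cap\dual M=\mathbf{C}1.\notag
\end{gather}
The right multiplicative unitary
$V=(\dual J\otimes\dual J)\dual W(\dual J\otimes\dual J)$ lies in
$\dual M'\vt M$ and in the multiplier algebra $\Mult(\B_0(\Hil)\otimes\C_0(\G))$,
and $\cop(x)=V(x\otimes1)V^*$. The unitary $u=\dual JJ$ satisfies
$u\dual Mu^*=\dual M'$ and $V=(u\otimes1)\dual W^*(u^*\otimes1)$. The two
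expressions for $V$ give
\begin{align}
V^*(1\otimes\dual Jy\dual J)V
 &=(\dual J\otimes\dual J)\dual\cop(y)(\dual J\otimes\dual J)
 &&(y\in\dual M),\label{eq:V1}\\
V(1\otimes z)V^*
 &=(u\otimes1)\dual W^*(1\otimes z)\dual W(u^*\otimes1)
 &&(z\in\B(\Hil)).\label{eq:V2}
\end{align}

Write $L_\mu=(\mu\otimes\id)\cop$. A C*-subalgebra $X\sub\C_0(\G)$ is
\emph{left invariant} if $L_\mu(X)\sub X$ for all $\mu\in\C_0(\G)^*$; right
invariance is defined with $(\id\otimes\mu)\cop$. As in \cite{Sal}, a left
invariant $X$ is \emph{symmetric} if
$W(X\otimes1)W^*\sub\Mult(X\otimes\B_0(\Hil))$.

A unital von Neumann subalgebra $N\sub M$ is a \emph{left co-ideal} if
$\cop(N)\sub M\vt N$, a \emph{right co-ideal} if $\cop(N)\sub N\vt M$, and
\emph{invariant} if it is both, that is, if $\cop(N)\sub N\vt N$. A left
co-ideal is \emph{normal} if $W(N\otimes1)W^*\sub N\vt\B(\Hil)$. By
\eqref{eq:V2} this is equivalent to $V(1\otimes N)V^*\sub\B(\Hil)\vt N$. It is
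\emph{integrable} if $\psi|_N$ is semifinite. We need two results of Kasprzak
and So{\l}tan, \cite[Corollary~2.7]{KS2} and \cite[Theorem~3.9]{KS1}. The
right-handed versions follow by applying $R$.
\begin{itemize}
\item[(C1)] A left co-ideal $N$ is the weak*-closed span of the elements
$L_\mu(x)$ with $\mu\in\lone(\G)=M_*$ and $x\in N$. The same holds for right
co-ideals and right slices.
\item[(C2)] If $N$ is a left co-ideal, then
$N=(N'\cap\dual M')'\cap M=(N\vee\dual M)\cap M$. If $N$ is a right co-ideal,
then $N=(N'\cap\dual M)'\cap M$.
\end{itemize}
Slicing \eqref{eq:tau} and using (C1), we see that every left co-ideal satisfies
\begin{equation}\label{eq:tausigma}
\tau_t(N)=\sigma^\psi_{-t}(N)\qquad(t\in\mathbf R).
\end{equation}

A \emph{compact quantum subgroup} of $\G$ is a compact quantum group $\H$ with a
surjective $*$-homomorphism $\pi\colon\C_0^u(\G)\to\C^u(\H)$ between the
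universal C*-algebras that intertwines the co-multiplications. We identify
$(\H,\pi)$ and $(\H',\pi')$ if $\pi'=\kappa\pi$ for a $*$-isomorphism $\kappa$.
If $h_\H$ is the Haar state, then $\omega=h_\H\pi$ is an \emph{idempotent
state} of $\C_0^u(\G)$, meaning that $\omega*\omega=\omega$. Idempotent states
of this form are called \emph{Haar idempotents}.

Since $\lone(\G)$ is an ideal of $\C_0^u(\G)^*$, an idempotent state $\omega$
defines normal maps $E_\omega$ and $E'_\omega$ on $M$ by
$\mu E_\omega=\mu*\omega$ and $\mu E'_\omega=\omega*\mu$ for
$\mu\in\lone(\G)$. We put $X_\omega=E_\omega(\C_0(\G))$, and
$\C_0(\G/\H)=X_\omega$ when $\omega=h_\H\pi$. For co-amenable $\G$ this is the
algebra that \cite{Sal} associates with $\H$. The following facts are known.
\begin{itemize}
\item[(I1)] The map $E_\omega$ is a conditional expectation that preserves
$\C_0(\G)$ and satisfies $(\id\otimes E_\omega)\cop=\cop E_\omega$. It commutes
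with $\tau_t$ and with $E'_\omega=RE_\omega R$. The algebra $X_\omega$ is
non-zero and left invariant, and it determines $\omega$
\cite[Theorem~1 and Proposition~4]{SS}.
\item[(I2)] Every integrable left co-ideal preserved by $\tau$ is $E_\omega(M)$
for some idempotent state $\omega$ \cite[Theorem~4.2]{KK}.
\item[(I3)] An idempotent state $\omega$ is a Haar idempotent if and only if
$W(X_\omega\otimes1)W^*\sub\Mult(X_\omega\otimes\C_0(\dual\G))$. This is
\cite[Theorem~5]{SS} conjugated by $\dual J\otimes J$.
\end{itemize}

Finally, we recall three facts about a normal, semifinite, faithful (n.s.f.)
weight $\chi$ with GNS map $\Lambda_\chi$ on
$\nn_\chi=\{a:\chi(a^*a)<\infty\}$. The first is \cite[Theorem~4.7]{Haa}, and
the others are \cite[Theorem~VIII.3.25 and Lemma~VIII.3.18]{Tak}.
\begin{itemize}
\item[(W1)] If $T$ is an n.s.f.\ operator valued weight from a larger algebra to
the algebra of $\chi$, then $\chi T$ is an n.s.f.\ weight and
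$\sigma^{\chi T}$ extends $\sigma^\chi$.
\item[(W2)] The pair $(e,f)$ is in the graph of $\sigma^\chi_{-i}$ if and only if
$\nn_\chi e^*\sub\nn_\chi$, $\nn_\chi f\sub\nn_\chi$ and
$\chi(eb^*a)=\chi(b^*af)$ for all $a,b\in\nn_\chi$.
\item[(W3)] If $f$ is entire for $\sigma^\chi$ and $a\in\nn_\chi$, then
$af\in\nn_\chi$ and
$\Lambda_\chi(af)=J_\chi\sigma^\chi_{i/2}(f)^*J_\chi\Lambda_\chi(a)$.
\end{itemize}

\section{Invariant von Neumann subalgebras are quantum groups}

Fix an invariant von Neumann subalgebra $D\sub M$ and put $Q=D'\cap\dual M$. By
(C2), $D=Q'\cap M$. In view of \eqref{eq:R}, our task is to show that $Q$ is
preserved by $\dual\sigma$ and that $\dual JQ\dual J$ commutes with $D$.

Let $\dual V=(J\otimes J)W(J\otimes J)\in M'\vt\dual M$ be the right
multiplicative unitary of $\dual\G$. The formula
$\rho(z)=\dual V(z\otimes1)\dual V^*$ defines a right action of $\dual\G$ on
$\B(\Hil)$. Its fixed point algebra is $M$, and it agrees with $\dual\cop$ on
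$\dual M$. Put $T=(\id\otimes\dual\phi)\rho$. By left invariance,
$T(y)=\dual\phi(y)1$ for positive $y\in\dual M$. The defining property of
$\dual W$ says that $(\id\otimes\dual\Lambda)(\dual\cop(a))\xi
=\dual W^*(\xi\otimes\dual\Lambda(a))$ for $a\in\nn_{\dual\phi}$ and
$\xi\in\Hil$. Write
$\omega_{a,b}=\langle\,\cdot\,\dual\Lambda(a)\mid\dual\Lambda(b)\rangle$. Then,
for $x\in M$ and $a,b\in\nn_{\dual\phi}$,
\begin{equation}\label{eq:T}
T(b^*xa)=(\id\otimes\omega_{a,b})\bigl(\dual W(x\otimes1)\dual W^*\bigr)
=(\omega_{a,b}\otimes\id)\cop(x).
\end{equation}
Conjugation by $\dual J$ turns $\rho$ into the right action
\[
\rho'(z)=(\dual J\otimes\dual J)\rho(\dual Jz\dual J)(\dual J\otimes\dual J)
\]
of the commutant quantum group, whose algebra is $\dual M'$. Its fixed point
algebra is $\dual JM\dual J=M$, and on $\dual M'$ it is the co-multiplication.

We work with the following von Neumann algebras on $\Hil\otimes\Hil$:
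\begin{gather*}
\cA=(\dual M\otimes1)\vee\cop(D)\vee(1\otimes\dual M'),\\
\cL=\cA\cap(\B(\Hil)\vt M),\qquad \cR=\cA\cap(M\vt\B(\Hil)),\qquad
\cB=\cL\cap\cR.
\end{gather*}
One may think of $\cA$ as the crossed product of $D$ by left and right
translations together. Note that $\dual M\otimes1\sub\cL$,
$1\otimes\dual M'\sub\cR$ and $\cop(D)\sub\cB$.

Let $\rho$ act on the first tensor factor and $\rho'$ on the second. Both
actions preserve $\cA$, as one sees on the generators, and their fixed point
algebras in $\cA$ are $\cR$ and $\cL$, respectively. Integrating them against
the left Haar weights gives normal faithful operator valued weights
$T_1\colon\cA\to\cR$ and $T_2\colon\cA\to\cL$ \cite[Proposition~1.3]{Vae1}. The
first action also preserves $\cL$ and the second preserves $\cR$, so $T_1|_\cL$
and $T_2|_\cR$ are operator valued weights to $\cB$. All four are semifinite,
because for $a\in\nn_{\dual\phi}$
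\[
T_1(a^*a\otimes1)=\dual\phi(a^*a)1=T_2(1\otimes\dual Ja^*a\dual J).
\]
Choose an n.s.f.\ weight $\theta$ on $\cB$, and let $\Phi=\theta T_1|_\cL$.

\begin{lemma}\label{lem:inv}
The modular group of\/ $\Phi$ preserves $\cL\cap\cR'$.
\end{lemma}

\begin{proof}
Write $\dual\phi$ as the supremum of an increasing net of normal positive
functionals $\mu$. Put $S_\mu=(\id\otimes\mu)\rho$ and
$S'_\mu=\dual JS_\mu(\dual J\cdot\dual J)\dual J$. These are increasing nets of
normal completely positive maps, and on positive elements
$T_1=\sup_\mu S_\mu\otimes\id$ and $T_2=\sup_\nu\id\otimes S'_\nu$. By
normality, both $T_1T_2$ and $T_2T_1$ are equal to
$\sup_{\mu,\nu}S_\mu\otimes S'_\nu$. We therefore have an n.s.f.\ weight
\[
\Theta=\Phi\,T_2=(\theta T_2|_\cR)\,T_1
\]
on $\cA$. By (W1), the first expression shows that $\sigma^\Theta$ restricts to
$\sigma^\Phi$ on $\cL$, and the second shows that $\sigma^\Theta$ preserves
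$\cR$. Hence it preserves $\cL\cap\cR'$.
\end{proof}

The next lemma uses both halves of the invariance of $D$.

\begin{lemma}\label{lem:comm}
$\cL\cap\cR'=Q\otimes1$.
\end{lemma}

\begin{proof}
As $D$ is a right co-ideal, $\cA\sub(D\vee\dual M)\vt\B(\Hil)$. As $D$ is a left
co-ideal, (C2) then gives
\[
\cR\sub\bigl((D\vee\dual M)\cap M\bigr)\vt\B(\Hil)=D\vt\B(\Hil).
\]
So $Q\otimes1$ commutes with $\cR$, and it is contained in $\cL$.

Conversely, let $Z\in\cL\cap\cR'$. Then $Z$ lies in $\B(\Hil)\vt M$ and commutes
with $1\otimes\dual M'$. Since $M\cap\dual M=\mathbf C1$, we have $Z=z\otimes1$
for some $z\in\B(\Hil)$. Since $Z$ commutes with $\cop(D)$, (C1) gives
$z\in D'$. For $y\in\dual M$, formula \eqref{eq:V2} reads
\[
V(1\otimes y)V^*=(u\otimes1)\dual\cop(y)(u^*\otimes1)\in\dual M'\vt\dual M.
\]
This operator commutes with $\dual M\otimes1$, with $1\otimes\dual M'$ and with
$\cop(M)=V(M\otimes1)V^*$. It therefore commutes with $\cA$, and in particular
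with $z\otimes1$. Slicing the second leg, we find that $z$ commutes with
$u\dual Mu^*=\dual M'$. Thus $z\in D'\cap\dual M=Q$.
\end{proof}

By the two lemmas, $\sigma^\Phi_t(y\otimes1)=\gamma_t(y)\otimes1$ defines a
weak*-continuous one-parameter group $\gamma$ of automorphisms of $Q$.

\begin{lemma}\label{lem:KMS}
Let $y\in Q$ be entire for $\gamma$, and put $y_1=\gamma_i(y)$. If
$a,b\in\nn_{\dual\phi}$, then $ay$ and $by_1^*$ are in $\nn_{\dual\phi}$, and
\begin{equation}\label{eq:KMS}
(\omega_{ay,\,b}\otimes\id)\cop(x)=(\omega_{a,\,by_1^*}\otimes\id)\cop(x)
\qquad(x\in D).
\end{equation}
\end{lemma}

\begin{proof}
For $c\in\dual M$ and $v\in\cB$ we have
$\Phi(v^*(c^*c\otimes1)v)=\dual\phi(c^*c)\theta(v^*v)$. So if $v\in\nn_\theta$
is non-zero, then $(c\otimes1)v\in\nn_\Phi$ if and only if
$c\in\nn_{\dual\phi}$. By Lemma~\ref{lem:comm}, $v$ commutes with $Q\otimes1$.
Hence $(ay\otimes1)v=(a\otimes1)v(y\otimes1)$, which is in $\nn_\Phi$ by (W2).
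Thus $ay\in\nn_{\dual\phi}$, and likewise $by_1^*\in\nn_{\dual\phi}$.

Let $v,w\in\nn_\theta$ and $x\in D$. The elements $Z=\cop(x)(a\otimes1)v$ and
$Y=(b\otimes1)w$ are in $\nn_\Phi$, so
$\Phi(Y^*Z(y\otimes1))=\Phi((y_1\otimes1)Y^*Z)$ by (W2). Moving $y\otimes1$ past
$v$ and $y_1\otimes1$ past $w^*$, we get
\[
\theta\bigl(w^*T_1((b^*\otimes1)\cop(x)(ay\otimes1))v\bigr)
=\theta\bigl(w^*T_1((y_1b^*\otimes1)\cop(x)(a\otimes1))v\bigr).
\]
As $v$ and $w$ are arbitrary, the two values of $T_1$ coincide. By \eqref{eq:T}
and co-associativity,
\[
T_1\bigl((d^*\otimes1)\cop(x)(c\otimes1)\bigr)
=\cop\bigl((\omega_{c,d}\otimes\id)\cop(x)\bigr)\qquad(c,d\in\nn_{\dual\phi}).
\]
Now \eqref{eq:KMS} follows from the injectivity of $\cop$.
\end{proof}

\begin{theorem}\label{thm:BV}
Suppose that $\G$ is a locally compact quantum group and that $D$ is a unital
von Neumann subalgebra of\/ $\linfty(\G)$ with $\cop(D)\sub D\vt D$. Then
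$\tau_t(D)=D$ for all $t\in\mathbf R$, and $R(D)=D$. Consequently,
$(D,\cop|_D)$ is a locally compact quantum group.
\end{theorem}

\begin{proof}
Taking $x=1$ in \eqref{eq:KMS} gives $\dual\phi(b^*ay)=\dual\phi(y_1b^*a)$. So
by (W2),
\begin{equation}\label{eq:gen}
\dual\sigma_{-i}(\gamma_i(y))=y\qquad\text{for every $\gamma$-entire $y\in Q$}.
\end{equation}
We deduce that $\gamma_t=\dual\sigma_t|_Q$ by the usual argument (compare
\cite[Lemma~4.4]{Haa}). The elements $y=\int f(t)\gamma_t(y_0)\,dt$, where
$y_0\in Q$ and the Fourier transform of $f$ is smooth and compactly supported,
are weak*-dense in $Q$. Each of them is $\gamma$-entire and satisfies a bound
$\|\gamma_z(y)\|\le Ke^{k|\operatorname{Im}z|}$. Applying \eqref{eq:gen} to
$\gamma_{ni}(y)$ for all $n\in\mathbf Z$, we see that $y$ is entire for
$\dual\sigma$ and that $\dual\sigma_{ni}(y)=\gamma_{ni}(y)$. By the three lines
theorem, $\|\dual\sigma_z(y)\|\le Ke^ke^{k|\operatorname{Im}z|}$. Thus
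$z\mapsto\dual\sigma_{iz}(y)-\gamma_{iz}(y)$ is an entire function of
exponential type that is bounded on the imaginary axis and vanishes on
$\mathbf Z$. It is zero by Carlson's theorem, which proves the claim.

It follows that $\dual\nabla^{it}Q\dual\nabla^{-it}=Q$. Since $D=Q'\cap M$,
\eqref{eq:R} gives $\tau_t(D)=D$.

Next, let $y\in Q$ be entire and put $r=\dual J\dual\sigma_{i/2}(y)^*\dual J$.
We now know that $y_1^*=\dual\sigma_{-i}(y^*)$, so (W3) gives
\[
\dual\Lambda(ay)=r\dual\Lambda(a),\qquad
\dual\Lambda(by_1^*)=r^*\dual\Lambda(b).
\]
Therefore \eqref{eq:KMS} says that $r\otimes1$ commutes with $\cop(D)$, and
$r\in D'$ by (C1). Such elements $r$ are weak*-dense in $\dual JQ\dual J$. Hence
$R(D)=\dual JD\dual J\sub Q'\cap M=D$, and equality holds because $R^2=\id$.

The last assertion is now the theorem of Baaj and Vaes
\cite[Proposition~A.5]{BV}, quoted in the introduction.
\end{proof}

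\section{Closed quantum subgroups from normal co-ideals}

A \emph{closed quantum subgroup} of $\G$ in the sense of Vaes \cite{Vae2} is a
locally compact quantum group $\H$ together with a normal unital embedding of
$\linfty(\dual\H)$ into $\dual M$ that respects the co-multiplications. We
identify two such subgroups if the embeddings have the same image $D$. In our
conventions the quotient is $\linfty(\G/\H)=(\dual JD\dual J)'\cap M$. For a
classical group, $\dual JD\dual J$ is generated by the right translations by
elements of the subgroup.

\begin{theorem}\label{thm:TT}
For every locally compact quantum group $\G$, the maps
$\H\mapsto\linfty(\dual\H)$ and $\H\mapsto\linfty(\G/\H)$ give one-to-one
correspondences between
\begin{enumerate}
\item closed quantum subgroups of\/ $\G$,
\item invariant von Neumann subalgebras of\/ $\linfty(\dual\G)$,
\item normal left co-ideals of\/ $\linfty(\G)$.
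\end{enumerate}
Moreover, every normal left co-ideal is preserved by the scaling group.
\end{theorem}

\begin{proof}
The correspondence between (1) and (2) is Theorem~\ref{thm:BV} for $\dual\G$.

Let $N$ be a normal left co-ideal, and put $\widetilde N=N'\cap\dual M'$. For
$y\in\widetilde N$ and $x\in N$, the operator $1\otimes y$ commutes with
$V(x\otimes1)V^*=\cop(x)$ because $N$ is a left co-ideal, and with
$V(1\otimes x)V^*$ because $N$ is normal. So the element $V^*(1\otimes y)V$ of
$\dual M'\vt\dual M'$ commutes with $N\vt N$, and hence lies in
$\widetilde N\vt\widetilde N$. By \eqref{eq:V1}, $D=\dual J\widetilde N\dual J$
is an invariant subalgebra of $\dual M$. By (C2),
$N=(\dual JD\dual J)'\cap M$.

Conversely, let $D\sub\dual M$ be invariant, and put
$N=(\dual JD\dual J)'\cap M$. By \eqref{eq:V1}, both $V(N\otimes1)V^*$ and
$V(1\otimes N)V^*$ commute with $1\otimes\dual JD\dual J$. Their second legs lie
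in $M$, so $N$ is a normal left co-ideal. Since $N=\dual J(D'\cap M)\dual J$,
(C2) for $\dual\G$ gives $N'\cap\dual M'=\dual JD\dual J$. The two constructions
are therefore mutually inverse.

Finally, $D$ is preserved by $\dual\tau_t=\nabla^{it}\cdot\nabla^{-it}$ by
Theorem~\ref{thm:BV}. Thus $D'\cap M$ is preserved by $\sigma^\phi$, and
$N=R(D'\cap M)$ is preserved by $\sigma^\psi$. By \eqref{eq:tausigma}, $N$ is
preserved by $\tau$.
\end{proof}

\section{Idempotent states from left invariant C*-subalgebras}

We now turn to C*-subalgebras, and begin by recovering elements of such an
algebra from its weak* closure. The non-degeneracy in the next lemma is known
\cite[Proposition~3.1]{KK}, and strict continuity is used in a similar way in
\cite[Section~6]{Vae2}.

\begin{lemma}\label{lem:slice}
Let $X$ be a non-zero, left invariant C*-subalgebra of\/ $\C_0(\G)$. Then $X$ is
non-degenerate, its weak* closure $X''$ is a left co-ideal, and $L_\mu(x)\in X$
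whenever $\mu\in\lone(\G)$ and $x\in X''\cap\C_0(\G)$.
\end{lemma}

\begin{proof}
Let $N$ be the weak* closure of $X$ and $p$ its unit. Left invariance gives
$\cop(N)\sub M\vt N$, so $\cop(p)\le1\otimes p$. Then $p=1$ by
\cite[Lemma~6.4]{KV}. Hence $N=X''$ is a left co-ideal.

Extend $\mu\in\lone(\G)$ to a normal functional on $\B(\Hil)$ and factorise it
as $\mu'(\,\cdot\,k)$ with $\mu'$ normal and $k$ compact. For $x\in M$ and
$c\in\C_0(\G)$,
\[
L_\mu(x)c=(\mu'\otimes\id)\bigl(V(x\otimes1)V^*(k\otimes c)\bigr),
\qquad V^*(k\otimes c)\in\B_0(\Hil)\otimes\C_0(\G).
\]
So if a bounded net $(x_j)$ in $M$ converges strongly to $x$, then
$L_\mu(x_j)c\to L_\mu(x)c$ in norm.

Apply this to a normal state $\nu$ and a positive contractive approximate
identity $(e_i)$ of $X$, which converges strongly to $1$. The positive elements
$f_i=L_\nu(e_i)\in X$ then form an approximate identity for $\C_0(\G)$, so $X$
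is non-degenerate. Now let $x\in N\cap\C_0(\G)$. By Kaplansky's theorem, $x$ is
the strong limit of a bounded net $(x_j)$ in $X$, and so
$L_\mu(x)f_i=\lim_jL_\mu(x_j)f_i\in X$. As $L_\mu(x)\in\C_0(\G)$, we conclude
that $L_\mu(x)=\lim_iL_\mu(x)f_i\in X$.
\end{proof}

\begin{lemma}\label{lem:semifinite}
Let $X$ be a C*-subalgebra of\/ $\C_0(\G)$ whose weak* closure $N$ is preserved
by $\sigma^\psi$. Then $N\cap\nn_\psi$ is weak*-dense in $N$.
\end{lemma}

\begin{proof}
For $a\in M$ and $n\ge1$, put
\[
g_n(a)=\sqrt{n/\pi}\int e^{-nt^2}\sigma^\psi_t(a)\,dt.
\]
This element is entire, $\|g_n(a)\|\le\|a\|$ and
$\|\sigma^\psi_{i/2}(g_n(a))\|\le e^{n/4}\|a\|$. The map $g_n$ preserves $N$ and
$\nn_\psi$, and $g_n(a)\to a$ weak*. It is therefore enough to approximate
$x=g_n(x_0)$, where $x_0\in X$ is self-adjoint and $n$ is fixed.

Let $\delta>0$, and let $p\in N$ be the spectral projection of $|x|$ for
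$[\delta,\infty)$. Then $\|x-xp\|\le\delta$, so it suffices to prove that
$p\in\nn_\psi$. Since $\nn_\psi\cap\C_0(\G)$ is norm dense in $\C_0(\G)$, there
is $b_0\in\nn_\psi$ with $e^{n/4}\|x_0-b_0\|\le\delta/2$. Put $b=g_n(b_0)$ and
$r=g_n(x_0-b_0)$. Then
\[
x=b+r,\qquad b\in\nn_\psi,\qquad \|r\|\le\delta/2,\qquad
\|\sigma^\psi_{i/2}(r)\|\le\delta/2.
\]
Functional calculus gives $w\in N$ with $wx=p$, $wp=w$ and $\|w\|\le1/\delta$.
Multiplying $p=wb+wr$ on the left by $w^j$ yields
$w^jp=w^{j+1}b+(w^{j+1}p)r$ for $j\ge0$, and by induction
\[
p=s_m+w^mpr^m,\qquad\text{where}\quad s_m=\sum_{j=0}^{m-1}w^{j+1}br^j.
\]
The remainder has norm at most $2^{-m}$, so $s_m\to p$ in norm. By (W3),
\[
\|\Lambda_\psi(s_m)\|\le\sum_{j\ge0}\delta^{-j-1}(\delta/2)^j\|\Lambda_\psi(b)\|
=\frac2\delta\|\Lambda_\psi(b)\|.
\]
Lower semicontinuity of $\psi$ now gives $\psi(p)<\infty$.
\end{proof}

\begin{theorem}\label{thm:idem}
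Suppose that $\G$ is a locally compact quantum group and that $X$ is a non-zero,
left invariant C*-subalgebra of\/ $\C_0(\G)$. The following are equivalent:
\begin{enumerate}
\item $X$ is preserved by the scaling group,
\item $X''$ is preserved by the scaling group,
\item $X=X_\omega$ for a (unique) idempotent state $\omega$.
\end{enumerate}
In particular, if the scaling group is trivial, then $\omega\mapsto X_\omega$ is
a bijection from the idempotent states onto all non-zero, left invariant
C*-subalgebras of\/ $\C_0(\G)$.
\end{theorem}

\begin{proof}
Uniqueness and the implication from (3) to (1) are in (I1), and (1) clearly
implies (2). Assume (2). By Lemma~\ref{lem:slice} and \eqref{eq:tausigma},
$X''$ is a left co-ideal preserved by $\sigma^\psi$. It is integrable by
Lemma~\ref{lem:semifinite}, so (I2) gives an idempotent state $\omega$ with
$X''=E_\omega(M)$. Then
\[
X\sub X''\cap\C_0(\G)=X_\omega.
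\]
The elements $L_\mu(a)$ with $\mu\in\lone(\G)$ and $a\in\C_0(\G)$ span a dense
subspace of $\C_0(\G)$, and $E_\omega(L_\mu(a))=L_\mu(E_\omega(a))$ lies in $X$
by Lemma~\ref{lem:slice}. Hence $X_\omega\sub X$.
\end{proof}

\section{The correspondence with compact quantum subgroups}

We can now combine the two previous sections.

\begin{theorem}\label{thm:main}
Suppose that $\G$ is a locally compact quantum group. For a non-zero, left
invariant C*-subalgebra $X$ of\/ $\C_0(\G)$, the following are equivalent:
\begin{enumerate}
\item $X$ is symmetric,
\item $X''$ is a normal co-ideal,
\item $X=\C_0(\G/\H)$ for a compact quantum subgroup $\H$ of\/ $\G$.
\end{enumerate}
The map $\H\mapsto\C_0(\G/\H)$ is a one-to-one correspondence between compact
quantum subgroups of\/ $\G$ and non-zero, symmetric, left invariant
C*-subalgebras of\/ $\C_0(\G)$. Every such subalgebra is the range of a
conditional expectation $P$ on $\C_0(\G)$ with $(\id\otimes P)\cop=\cop P$.
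\end{theorem}

\begin{proof}
Since $X$ is non-degenerate,
\[
\Mult(X\otimes\C_0(\dual\G))\sub\Mult(X\otimes\B_0(\Hil))\sub X''\vt\B(\Hil).
\]
The first inclusion and (I3) show that (3) implies (1). The second shows that
(1) implies (2).

Assume (2). By Theorem~\ref{thm:TT}, $X''$ is preserved by the scaling group, so
$X=X_\omega$ for an idempotent state $\omega$ by Theorem~\ref{thm:idem}. Let
$x,e\in X$ and $d\in\C_0(\dual\G)$. Because
$W\in\Mult(\C_0(\G)\otimes\C_0(\dual\G))$, the element
$W(x\otimes1)W^*(e\otimes d)$ lies in $\C_0(\G)\otimes\C_0(\dual\G)$. By
normality of the co-ideal it also lies in $X''\vt\B(\Hil)$. It is therefore
fixed by $E_\omega\otimes\id$, and so belongs to $X\otimes\C_0(\dual\G)$. Taking
adjoints as well, we get
$W(x\otimes1)W^*\in\Mult(X\otimes\C_0(\dual\G))$. By (I3), $\omega$ is a Haar
idempotent, which proves (3). The required expectation is the restriction of
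$E_\omega$.

It remains to check that $\C_0(\G/\H)$ determines $(\H,\pi)$. By (I1) it
determines $\omega=h_\H\pi$. The Haar state is faithful on the reduced algebra
$\C(\H)$, so the reduced morphism $\C_0^u(\G)\to\C(\H)$ is a surjection with
kernel $\{a:\omega(a^*a)=0\}$. Thus $\omega$ determines $\H$ and the reduced
morphism up to isomorphism. A quantum group morphism has only one lift to the
universal C*-algebras \cite[Section~4]{MRW}, so $\pi$ is determined as well.
\end{proof}

\section{The two-sided case and the co-commutative case}

An \emph{open quantum subgroup} of a quantum group is given by a surjective
normal $*$-homomorphism of the von Neumann algebras that respects the
co-multiplications \cite{KKS}. By \cite[Section~6]{KK}, the open quantum
subgroups of $\dual\G$ correspond bijectively to the idempotent states that are
central in the Banach algebra $\C_0^u(\G)^*$.

\begin{theorem}\label{thm:open}
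Suppose that $\G$ is a locally compact quantum group. The non-zero
C*-subalgebras of\/ $\C_0(\G)$ that are both left and right invariant are exactly
the algebras $X_\omega$ with $\omega$ a central idempotent state. They are
therefore in one-to-one correspondence with the open quantum subgroups of\/
$\dual\G$.
\end{theorem}

\begin{proof}
If $\omega$ is central, then $E_\omega=E'_\omega=RE_\omega R$. So
$X_\omega=R(X_\omega)$ is right invariant too.

Conversely, let $X$ be non-zero and invariant on both sides. Then $X''$ is an
invariant von Neumann subalgebra, so it is preserved by $\tau$ and $R$ by
Theorem~\ref{thm:BV}. Theorem~\ref{thm:idem} gives $X=X_\omega$. Now $E_\omega$
and $E'_\omega=RE_\omega R$ are commuting idempotent maps with the same range
$X''$, so they are equal. Thus $\omega$ commutes with $\lone(\G)$. For
$\nu\in\C_0^u(\G)^*$ and $\mu\in\lone(\G)$ we get
\[
\omega*\nu*\mu=\nu*\mu*\omega=\nu*\omega*\mu.
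\]
The ideal $\lone(\G)$ has zero annihilator in $\C_0^u(\G)^*$, by the density
conditions for the co-multiplication. Hence $\omega$ is central.
\end{proof}

The following special case was proved for amenable groups in \cite{Sal}.

\begin{corollary}
Let $G$ be a locally compact group. The non-zero, invariant C*-subalgebras of\/
$\C^*_r(G)$ are exactly the algebras $\C^*_r(H)$ with $H$ an open subgroup of
$G$.
\end{corollary}

\begin{proof}
The idempotent states of $\C^*(G)$ are the characteristic functions $1_H$ of
open subgroups \cite[Theorem~2.1]{IS}, and they are central. The expectation
attached to $1_H$ maps $\lambda(f)$ to $\lambda(1_Hf)$ for $f\in\lone(G)$, so
its range is $\C^*_r(H)$.
\end{proof}

\section{A subalgebra that is not integrable}

Without invariance under the scaling group, a left invariant C*-subalgebra need
not come from an idempotent state: the non-standard embedded Podle\'s spheres
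are examples. They are integrable, however, and Kasprzak \cite{Kas} showed that
integrable co-ideals are still described by group-like projections of
$\dual M$. It is natural to ask whether $X''$ is integrable for every non-zero,
left invariant $X\sub\C_0(\G)$. The answer is negative. We use the diagonal
co-ideal of \cite[Section~6]{KS1} and an observation of Woronowicz.

\begin{proposition}
There are a co-amenable locally compact quantum group $\G$ and a non-zero, left
invariant C*-subalgebra $X$ of\/ $\C_0(\G)$ such that $\psi(z)=\infty$ for every
non-zero positive $z\in X''$.
\end{proposition}

\begin{proof}
Let $\K$ be the quantum $E(2)$ group. It is a non-compact locally compact
quantum group \cite{Baa}, and it is co-amenable because $\C_0(\K)$ has a
co-unit. By \cite[Section~4]{Wor}, its co-multiplication $\cop_\K$ maps
$\C_0(\K)$ into $\C_0(\K)\otimes\C_0(\K)$ itself, and not merely into the
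multiplier algebra.

Let $\G=\K\times\K^{\mathrm{op}}$. Then $X=\cop_\K(\C_0(\K))$ is a non-zero
C*-subalgebra of $\C_0(\G)=\C_0(\K)\otimes\C_0(\K)$. Take $\mu\in\C_0(\G)^*$ and
$x\in\C_0(\K)$. Co-associativity gives $L_\mu(\cop_\K(x))=\cop_\K(y)$, where
$y\in\C_0(\K)$ is obtained by applying $\mu$ to the first and third legs of
$(\cop_\K\otimes\id)\cop_\K(x)$. So $X$ is left invariant.

We have $X''=\cop_\K(\linfty(\K))$, and the right Haar weight of $\G$ is
$\psi=\psi_\K\otimes\phi_\K$. For non-zero positive $x\in\linfty(\K)$, right
invariance of $\psi_\K$ gives
\[
\psi(\cop_\K(x))=\psi_\K(x)\,\phi_\K(1)=\infty,
\]
since $\K$ is not compact.
\end{proof}

\end{document}
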